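\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nbd}{\operatorname{Nbd}}

\begin{document}

\title{Disk complexes for lens spaces in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the disk complex of the genus $g\geq 2$ Heegaard surface of any lens space is $(g-2)$-connected. It is not $g$-connected when the lens space is given by a continued fraction of length $g$ whose entries have absolute value at least $5$. Thus the least topological index of a genus $g$ Heegaard surface of a lens space is $g$ or $g+1$, whereas the index is $2g-1$ for the $3$-sphere. For torus bundles the least index is exactly $g-1$ when $g\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed separating surface of genus $g\geq2$ in a $3$-manifold $M$. The {\it disk complex} $\Gamma=\Gamma(M,\Sigma)$ is the full subcomplex of the curve complex of $\Sigma$ spanned by the essential curves that bound a disk on one side of $\Sigma$. For a Heegaard surface, it records how the disks of the two handlebodies interact, and the Goeritz group acts on it. Following Bachman \cite{B}, we call $\Sigma$ {\it topologically minimal} if $\Gamma$ is not contractible. Its {\it topological index} is then the least $n$ for which $\pi_{n-1}(\Gamma)$ is non-trivial, or $0$ if $\Gamma$ is empty.

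The genus $g$ Heegaard surface of the $3$-sphere has index $2g-1$. This is due to Appel \cite{A} and Campisi--Torres \cite{CT}, and Iguchi \cite{Ig} gave another proof in his recent preprint on the Powell conjecture. A lens space also has a unique Heegaard surface of each positive genus \cite{BO}. In genus two, Cho and Koda \cite{CK} found that its disks reflect the arithmetic of the lens space: for $1\leq q\leq p/2$, the primitive disk complex of $L(p,q)$ is contractible exactly when $p\equiv\pm1\pmod q$. This condition says that $p/q$ has an expansion
$$[a_1,\ldots,a_n]=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_n}}}\qquad(a_i\in\mathbb Z)$$
of length at most two.

Here we show that expansions of length $g$ are visible in genus $g$, where they lower the index to about half of its value for the $3$-sphere. Our main result is Theorem \ref{thm:lens}. It says that $\Gamma$ is $(g-2)$-connected for every lens space, and that the index is $g$ or $g+1$ when $p/q=[a_1,\ldots,a_g]$ with all $|a_i|\geq5$. Theorem \ref{thm:bundle} is the counterpart for torus bundles, where the two bounds agree. We do not obtain a complete description like that of \cite{CK}. In particular, we do not decide between $g$ and $g+1$, and we do not prove that $\Gamma$ is non-contractible for every lens space and every genus.

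The lower bound combines Ivanov's use of level curves \cite{Iv} with Bachman's families of isotopies \cite{B}. These ideas were applied to the $3$-sphere in \cite{CT} and \cite{Ig} respectively. For the upper bound we use Heegaard surfaces modelled on the plumbed spanning surfaces of two-bridge links \cite{HT}. Earlier upper bounds came from retractions of $\Gamma$ onto explicit spheres \cite{BJ,Le}. We instead color the disks and apply the Borsuk--Ulam theorem to an involution exchanging the handlebodies, in the manner of Lov\'asz \cite{Lo}.

All $3$-manifolds are compact and orientable, and $\Sigma$ is always a closed connected separating surface of genus $g\geq2$. We write $\Nbd(X)$ for a regular neighborhood of $X$.

\section{Level curves in a family of surfaces}
\label{sec:families}

We use the following observation repeatedly. Suppose that an essential curve $c\subset\Sigma$ bounds a disk in $M$, transverse to $\Sigma$, whose interior meets $\Sigma$ only in curves inessential in $\Sigma$. Replacing subdisks by disks in $\Sigma$ shows that $c$ is null-homotopic on one side. Hence $c$ is a vertex of $\Gamma$ by Dehn's lemma.

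Let $h$ be one of the following maps:
\begin{itemize}
\item the projection of a solid torus $M=D^2\times S^1$ to $S^1$;
\item the projection of a torus bundle $M$ to $S^1$;
\item the function from a lens space $M$ to $[0,1]$ whose levels are Heegaard tori, apart from the two {\it cores} $h^{-1}(0)$ and $h^{-1}(1)$.
\end{itemize}
Given a smooth family $\varphi_x$ of diffeomorphisms of $M$, with $x$ in the ball $B^d$, put $h_x=h\circ\varphi_x|_\Sigma$. Let $\sigma(x)$ be the set of vertices of $\Gamma$ represented by components of regular level sets of $h_x$. These curves are disjoint, so $\sigma(x)$ is a simplex or is empty.

A {\it selection} on a subset of $B^d$ is a continuous map $F$ to $\Gamma$ with $F(x)\in\sigma(x)$. For each vertex $v$, the set $\{x:v\in\sigma(x)\}$ is open. Thus
$$Z=\{x\in B^d:\sigma(x)=\emptyset\}$$
is closed, and a partition of unity gives a selection on $B^d-Z$. Any two selections on a compact set are homotopic along straight lines.

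\begin{lemma}
\label{lem:family}
For any map $f:\partial B^d\to\Gamma$, there is a family $\varphi_x$ such that $f$ is homotopic to a selection on $\partial B^d$. This remains true after a small perturbation of the family.
\end{lemma}

\begin{proof}
We may assume that $f$ is simplicial. For each vertex $v$ of its image choose a compressing disk $\Delta_v$, so that adjacent vertices have disjoint disks. For example, take geodesics in a hyperbolic metric on $\Sigma$ and span them by least area disks, using metrics with convex boundary on the two sides. Such disks are embedded, and are disjoint when their boundaries are \cite{MY}.

Choose an isotopy $\psi_v^s$, $0\leq s\leq1$, starting at the identity, that carries $\Delta_v$ into a regular level of $h$ and makes $\Sigma$ transverse to that level along $\partial\Delta_v$. We take it supported so close to $\Delta_v$ that the isotopies of adjacent vertices have disjoint supports.

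Let $K_v\subset\partial B^d$ be the set where the $v$-coordinate of $f$ is at least $1/(d+1)$. The interiors of these compact sets cover $\partial B^d$. Choose a smooth function $\rho_v:B^d\to[0,1]$ that equals $1$ on $K_v$. We require its support to miss the center and to lie in the cone on the preimage of the open star of $v$. For each $x$, the vertices with $\rho_v(x)>0$ are pairwise adjacent, so we may define
$$\varphi_x=\prod_v\psi_v^{\rho_v(x)}.$$
Then $v\in\sigma(x)$ for all $x\in K_v$, and by compactness this survives a small perturbation. A partition of unity subordinate to the interiors of the $K_v$ gives a selection whose value at $x$ lies in the smallest simplex containing $f(x)$. It is therefore homotopic to $f$.
\end{proof}

We now take the family to be generic, as in \cite{Iv}. In the case of a lens space, each $\varphi_x(\Sigma)$ then meets the cores in a finite set. So for each $x$ there are regular values $\varepsilon$ and $1-\varepsilon$ such that the part of $\Sigma$ outside $h_x^{-1}(\varepsilon,1-\varepsilon)$ lies in disjoint disks. The same $\varepsilon$ works near $x$, and we disregard the critical points in that part.

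The remaining critical points are finite in number, and near each of them $h_x$ is a polynomial in suitable coordinates. Give a critical point $z$ the {\it weight} $k-1$ if $h_x-h_x(z)$ vanishes to order $k$ at $z$. At most $2k$ half-branches of the level set leave $z$, so the index of the gradient at $z$ is at least $1-k$. Let $\nu_t$ be the total weight at the critical value $t$, and put
$$e(x)=\sum_t(\nu_t-1).$$

The existence of a point of order $k$ is a condition of codimension $k(k+1)/2-3$. This is at least $k-2$, with equality only for $k=2$. Degeneracy of a point of order two is one further condition, and so is each independent equality between critical values. Multijet transversality therefore gives the following.

\begin{lemma}
\label{lem:generic}
In a generic family, $e(x)\leq d$ for all $x$. If $e(x_0)=d$, then the critical points of $h_{x_0}$ are non-degenerate, and $e(x)<d$ for all $x\neq x_0$ near $x_0$.
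\end{lemma}

Fix $x$, and choose finitely many regular values, at least two, that separate the critical values. We call the part of $\Sigma$ between two consecutive chosen values a {\it slab}. The curves at the chosen levels that are essential in $\Sigma$ cut it into {\it pieces} of non-positive Euler characteristic.

Remove from a piece the maximal disks bounded by inessential curves at the chosen levels. What remains is a component of a single slab. Let $n_t$ be the sum of $-\chi$ over the pieces that come in this way from the slab containing the critical value $t$, and let $b_t$ be the number of disks removed from them. By the Poincar\'e--Hopf theorem,
\begin{equation}
\label{eq:count}
\sum_t n_t=2g-2\qquad\text{and}\qquad n_t+b_t\leq\nu_t .
\end{equation}

\section{Sweeping by disks and by tori}
\label{sec:sweep}

In this section we identify $\Sigma$ with $\varphi_x(\Sigma)$ whenever $x$ is fixed. To show that a map $f:\partial B^d\to\Gamma$ is null-homotopic, it suffices to show that $Z$ is empty for a generic family given by Lemma \ref{lem:family}.

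\begin{lemma}
\label{lem:solid}
If $M$ is a solid torus, then $\Gamma$ is $(2g-4)$-connected.
\end{lemma}

\begin{proof}
Let $x\in Z$. No regular level contains a curve essential in $\Sigma$, since an innermost such curve in the meridian disk would belong to $\sigma(x)$. So $\Sigma$ is a single piece, and $n_t=2g-2$ for some $t$. We have $b_t\geq1$, for otherwise $\Sigma$ would lie in one slab, where $h_x$ would have two critical values. By \eqref{eq:count}, $e(x)\geq2g-2$. Thus $Z$ is empty when $d\leq2g-3$.
\end{proof}

\begin{lemma}
\label{lem:tori}
If $M$ is a lens space or a torus bundle, then $\Gamma$ is $(g-3)$-connected.
\end{lemma}

\begin{proof}
Let $x\in Z$. Then the curves of $\Sigma\cap T$ have the following properties for every regular level torus $T$.
\begin{enumerate}
\item[(i)] Each curve essential in $\Sigma$ is essential in $T$.
\item[(ii)] If some curve is essential in $\Sigma$, then each curve essential in $T$ is essential in $\Sigma$.
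\end{enumerate}
Indeed, if (i) fails, an innermost offending curve belongs to $\sigma(x)$. Suppose that (i) holds and (ii) fails. Then there are two curves, essential and adjacent in $T$, exactly one of which is essential in $\Sigma$. The interior of the annulus between them meets $\Sigma$ only in curves inessential in $\Sigma$. So the essential one is null-homotopic on one side, and belongs to $\sigma(x)$.

Since $\Sigma$ separates, the number of curves essential in $T$ is even. By (i) and (ii), the number essential in $\Sigma$ is even as well. The Euler characteristic of an orientable surface has the parity of its number of boundary curves, so every $n_t$ is even. Hence
\begin{equation}
\label{eq:parity}
e(x)\geq\sum_{n_t>0}(n_t+b_t-1)\geq\sum_t n_t/2=g-1 .
\end{equation}
Thus $Z$ is empty when $d\leq g-2$.
\end{proof}

Note that \eqref{eq:parity} used only (i) and (ii). For lens spaces we gain one more dimension by moving the surface off a core.

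\begin{lemma}
\label{lem:lens}
If $M$ is a lens space, then $\Gamma$ is $(g-2)$-connected.
\end{lemma}

\begin{proof}
Let $d=g-1$. By \eqref{eq:parity} and Lemma \ref{lem:generic}, $Z$ is a finite subset of the interior of $B^d$. It suffices to find a null-homotopic selection on a small sphere $S$ around each $x_0\in Z$.

Equality holds in \eqref{eq:parity} at $x_0$. So each slab with $n_t>0$ contains exactly two critical points, both saddles, and the components containing them have only essential boundary curves. Call these slabs {\it double}. All other pieces are annuli. We keep the same regular values for $x$ near $x_0$, so that the slabs change only by isotopy.

\medskip
\noindent{\sc Claim.} For $x\in S$, property (i) fails at some level of a double slab.

\noindent{\it Proof of Claim.} Since $e(x)<g-1$, one of (i) and (ii) fails at some regular level, which therefore contains a curve of $\sigma(x)$. As $\sigma(x_0)$ is empty, this curve is not parallel to a boundary curve of a piece. So the level lies in a double slab.

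It remains to check that (ii) holds at this level. A component of the slab containing a saddle has essential boundary and no local extremum. Its level curves are thus essential in $\Sigma$, and it reaches the bottom of the slab. The other components are vertical annuli. If a level curve of one of them is essential in its torus, then it is essential in $\Sigma$, by (ii) for $x_0$ at the bottom of the slab. This proves the claim.
\medskip

Let $T$ be the bottom level of the lowest double slab, and $N$ the solid torus below it. Taking innermost curves in the claim, we obtain a selection on $S$ using only curves that bound level disks whose interiors meet $\Sigma$ in inessential curves. These disks lie above a fixed collar of $T$. Transport them to the position $x_0$ by a small isotopy preserving the collar. From now on $\Sigma$ is in that position.

By (i), (ii) and the irreducibility of $M$, innermost disk surgeries in the collar remove all curves of $\Sigma\cap T$ that are inessential in $\Sigma$. After discarding spheres, this changes $\Sigma$ by an isotopy, and outside the collar it only deletes subsets of disks of $\Sigma$. Now $\Sigma\cap N$ consists of annuli, because there is no double slab below $T$. These annuli are incompressible in $N$ since $\sigma(x_0)$ is empty. Hence they are boundary-parallel, and an isotopy supported in $N$ moves them off the core $C$ of $N$.

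Each curve used in our selection is still on $\Sigma$, and still bounds a disk outside $N$ whose interior meets $\Sigma$ only in inessential curves. So the selection takes values in $\Gamma(M-\operatorname{int}\Nbd(C),\Sigma)$. It is null-homotopic by Lemma \ref{lem:solid}, since $g-2\leq2g-4$.
\end{proof}

\section{A splitting generated by a continued fraction}
\label{sec:splitting}

Fix integers $a_1,\ldots,a_g$ with $|a_i|\geq5$. Let $T=(\mathbb R/\mathbb Z)^2$ have coordinates $x_0,x_1$, and define
$$x_{i+1}=a_ix_i-x_{i-1}\qquad(1\leq i\leq g).$$
Each pair $(x_i,x_{i+1})$ is a coordinate system on $T$. Attach two solid tori to $T\times[0,g]$, with meridians the level circles of $x_0$ at the bottom and those of $x_{g+1}$ at the top. Up to orientation, the result is the lens space $L(p,q)$ with $p/q=[a_1,\ldots,a_g]$. The involution $\tau(z,t)=(-z,t)$ extends over the solid tori.

For $1\leq i\leq g$, put
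$$A_i=\{0\leq x_i\leq\tfrac12\}\subset T,\qquad U_i=A_i\times[i-1,i].$$
The meridian disks of the bottom solid torus have angular coordinate $x_1$, and we enlarge $U_1$ by their halves $0\leq x_1\leq\frac12$. We enlarge $U_g$ in the same way at the top. Each $U_i$ is a solid torus, and $U_j\cap U_{j+1}$ is the square
$$D_j=(A_j\cap A_{j+1})\times\{j\}.$$
Thus $V=U_1\cup\cdots\cup U_g$ is a handlebody of genus $g$. The closure of its complement is $W=\tau(V)$, so $\Sigma=\partial V$ is a Heegaard surface. We write $X_i=\Sigma\cap U_i$.

Let $c_i^+$ and $c_i^-$ be the components of $\partial A_i\times\{i-\frac12\}$. They are longitudes of $U_i$. These curves cut $\Sigma$ into subsurfaces $Y_0,\ldots,Y_g$, numbered from the bottom, of which $Y_0$ and $Y_g$ are annuli. For $1\leq j\leq g-1$, the surface $Y_j$ is a $4$-holed sphere with lower boundary $c_j^\pm$ and upper boundary $c_{j+1}^\pm$. It consists of four vertical annuli and two horizontal squares $Q_j$ and $\tau(Q_j)$, where
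$$Q_j=\{0\leq x_j\leq\tfrac12,\ -\tfrac12\leq x_{j+1}\leq0\}\times\{j\}.$$

Let $\ell_j\subset Y_j\cap X_j$ be the arc joining the two lower boundary circles across $Q_j$. Let $u_j\subset Y_j\cap X_{j+1}$ be the arc joining the two upper ones across $\tau(Q_j)$. The curve $\partial D_j$ cuts $Y_j$ into two pairs of pants, one containing $\ell_j$ and the other $u_j$. The arc $\tau(\ell_j)$ misses $\ell_j$ and crosses $u_j$ once. Likewise $\tau(u_j)$ misses $u_j$ and crosses $\ell_j$ once. In particular, none of $\ell_j$, $u_j$ and $\partial D_j$ is properly homotopic in $Y_j$ to its image under $\tau$.

We call a curve in $X_i$ a {\it straight meridian} of $U_i$ if it bounds a meridian disk of $U_i$ and meets each of $c_i^\pm$ once. Up to isotopy it meets $Y_{i-1}$ in $u_{i-1}$ and $Y_i$ in $\ell_i$, where $u_0$ and $\ell_g$ denote spanning arcs of $Y_0$ and $Y_g$. The images of these curves under $\tau$ are the straight meridians of $\tau(U_i)$.

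\begin{lemma}
\label{lem:intersection}
A straight meridian of $U_i$ and a straight meridian of $\tau(U_i)$ have algebraic intersection number $\pm a_i$.
\end{lemma}

\begin{proof}
Two straight meridians of $U_i$ differ by twists about $c_i^+$ and $c_i^-$ whose exponents sum to zero. The curves $c_i^\pm$ are homologous in $\Sigma$, since each $\partial D_j$ separates. So it is enough to consider one pair of meridians.

Write $x=x_i$ and $y=x_{i+1}$, and take the rectangle
$$y=-\tfrac14+(i-t)(a_ix+\tfrac12),\qquad 0\leq x\leq\tfrac12,\quad i-1\leq t\leq i .$$
Its top lies in $\{x_{i+1}=-\frac14\}$ and its bottom in $\{x_{i-1}=-\frac14\}$. Add half of a meridian disk if $i=1$ or $i=g$. The boundary $m$ is a straight meridian, and it meets $\tau(m)$ only on the walls $x=0$ and $x=\frac12$. On these walls the $y$-coordinates of $m$ and $\tau(m)$ differ by
$$-\tfrac12+(i-t)\qquad\text{and}\qquad-\tfrac12+(i-t)(a_i+1)$$
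respectively. These quantities pass through integers $1$ and $a_i+1$ times, counted with sign. The walls are oppositely oriented in $\partial V$, so the total is $\pm a_i$.
\end{proof}

\section{Colors of disks}
\label{sec:colors}

We keep the notation of Section \ref{sec:splitting}, and put all curves on $\Sigma$ in minimal position. For $1\leq j\leq g-1$, a {\it wave} in $Y_j$ is an essential arc that misses $\partial D_j$ and has both ends on one boundary circle. We say that a curve $\alpha$ has {\it color} $j\in\{0,\ldots,g\}$ if one of the following holds.
\begin{enumerate}
\item[(a)] We have $1\leq j\leq g-1$, and either $\alpha=\partial D_j$ or a component of $\alpha\cap Y_j$ is a wave.
\item[(b)] For some $i\in\{j,j+1\}$ with $1\leq i\leq g$, there is a component $\omega$ of $\alpha\cap X_i$ that is disjoint from a straight meridian of $U_i$ and contains an arc in $Y_j$ from $c_i^+$ to $c_i^-$.
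\end{enumerate}
A curve may have several colors.

\begin{lemma}
\label{lem:color}
The boundary $\alpha$ of an essential disk in $V$ has a color.
\end{lemma}

\begin{proof}
Assume that (a) holds for no $j$. Arrange that the disk meets $D_1\cup\cdots\cup D_{g-1}$ only in arcs. Take an outermost subdisk, or the whole disk if there are no arcs. It lies in some $U_i$, and meets $\Sigma$ in a component $\omega$ of $\alpha\cap X_i$. Either $\omega=\alpha$, or $\omega$ is an essential arc with both ends on one boundary circle $\delta$ of $X_i$.

If $\omega$ missed $c_i^+\cup c_i^-$, the boundary of the subdisk would be parallel to $c_i^+$ in $\partial U_i$, which is impossible. Since there are no waves, $\omega$ crosses $c_i^+$ and $c_i^-$ alternately, each always in the same direction. It crosses them the same number $n\geq1$ of times, because its ends, if any, lie in the same pair of pants. The boundary of the subdisk thus has algebraic intersection number $\pm n$ with a longitude of $U_i$. So it is a meridian, and $n=1$.

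A parallel copy of $\alpha$, or a component of the frontier of $\Nbd(\omega\cup\delta)$ in $X_i$, is then a straight meridian disjoint from $\omega$. Hence (b) holds for $j=i-1$ or $j=i$.
\end{proof}

\begin{lemma}
\label{lem:conflict}
If $\alpha$ and $\tau(\beta)$ have a common color $j$, then $\alpha$ and $\beta$ intersect essentially.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\beta$ are disjoint, taking parallel copies if they are isotopic.

\medskip
\noindent{\sc Claim.} Both $\alpha$ and $\tau(\beta)$ satisfy (b), with the same $i$.

\noindent{\it Proof of Claim.} This is clear if $j$ is $0$ or $g$. Otherwise, let $\mathcal L$ be the list consisting of $\partial D_j$, $\ell_j$, $u_j$ and the four waves in $Y_j$. Then $\alpha\cap Y_j$ has a component in $\mathcal L$, and $\beta\cap Y_j$ has one in $\tau(\mathcal L)$. The only non-peripheral essential curve of $Y_j$ that can be made disjoint from a member of $\tau(\mathcal L)$ is $\tau(\partial D_j)$. So every member of $\tau(\mathcal L)$ crosses $\partial D_j$.

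Consider a wave, say with ends on $c_j^+$. It cuts $Y_j$ into an annulus containing $c_j^-$ and a pair of pants containing $c_{j+1}^\pm$. An essential arc or non-peripheral essential curve disjoint from it is therefore of one of three kinds:
\begin{itemize}
\item a member of $\mathcal L$;
\item an arc from $c_j^+$ to an upper boundary circle;
\item an arc from $c_j^+$ to itself that separates the two upper circles.
\end{itemize}
None of these belongs to $\tau(\mathcal L)$. So our component of $\alpha\cap Y_j$ is $\ell_j$ or $u_j$, and by symmetry our component of $\beta\cap Y_j$ is $\tau(\ell_j)$ or $\tau(u_j)$. Since $\ell_j$ crosses $\tau(u_j)$ and $u_j$ crosses $\tau(\ell_j)$, the claim follows.
\medskip

Let $m$ and $m'$ be the straight meridians of $U_i$ and $\tau(U_i)$ that (b) provides for $\alpha$ and $\beta$. Let $c$ be one of $c_i^\pm$, and pass to the compactified annular cover of $\Sigma$ associated with $c$. There $m$ and $m'$ have unique lifts $\tilde m$ and $\tilde m'$ joining the two boundary circles. Let $\tilde\omega$ be a lift of $\omega$ crossing the core of the cover, and $\tilde\alpha$ the lift of $\alpha$ containing it.

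At each endpoint of $\tilde\omega$, the arc $\tilde\alpha$ crosses a lift of a component of $\partial X_i$. By minimal position it then stays on the side of that lift away from the core. The arc $\tilde m$ crosses the core, and misses both $\tilde\omega$ and all lifts of $\partial X_i$. Hence $\tilde m$ and $\tilde\alpha$ have disjoint interiors. In the same way, some spanning lift $\tilde\beta$ of $\beta$ has interior disjoint from $\tilde m'$.

Thus $\tilde m,\tilde\alpha,\tilde\beta,\tilde m'$ is a path in the graph of spanning arcs of the annulus. The distance between distinct arcs in this graph is one more than the absolute value of their algebraic intersection number \cite[Section 2.4]{MM}. It follows that
\begin{equation}
\label{eq:twist}
|\tilde m\cdot\tilde m'|\leq2 .
\end{equation}

Take collars of $c_i^+$ and $c_i^-$. If $i$ is $1$ or $g$, take instead a single collar containing both. The arcs $u_{i-1}$ and $\ell_i$ are disjoint from their images under $\tau$, so we may isotope $m$ and $m'$ to meet only in the collars. This does not change the endpoints of their lifts.

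After leaving the collar of the core on either side, $\tilde m$ and $\tilde m'$ follow lifts of non-homotopic arcs of a $4$-holed sphere. They therefore reach different lifts of the collars, and never meet again. So $\tilde m\cdot\tilde m'$ is, up to sign, the algebraic intersection number of $m$ and $m'$ within the collar of $c$. By \eqref{eq:twist} each collar contributes at most $2$ in absolute value. Lemma \ref{lem:intersection} now gives $|a_i|\leq4$, a contradiction.
\end{proof}

\section{The topological indices}

\begin{theorem}
\label{thm:lens}
Let $\Sigma$ be the Heegaard surface of genus $g\geq2$ of a lens space $L(p,q)$.
\begin{enumerate}
\item The disk complex $\Gamma$ is $(g-2)$-connected.
\item If $p/q=[a_1,\ldots,a_g]$ with all $|a_i|\geq5$, then $\Gamma$ is not $g$-connected. Hence $\Sigma$ is topologically minimal, of index $g$ or $g+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
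Statement (1) is Lemma \ref{lem:lens}. For (2), by the uniqueness theorem of \cite{BO} we may use the surface of Section \ref{sec:splitting}. Let $e_0,\ldots,e_g$ be the standard basis of $\mathbb R^{g+1}$. For a vertex $v$ of $\Gamma$, put
$$\Lambda(v)=\{e_j: v\text{ has color }j\}\cup\{-e_j:\tau(v)\text{ has color }j\}.$$
This set is non-empty by Lemma \ref{lem:color}, and $\Lambda(\tau v)=-\Lambda(v)$. By Lemma \ref{lem:conflict}, the union of the sets $\Lambda(v)$ over the vertices of a simplex contains no pair of opposite vectors. Send $v$ to the sum of the vectors in $\Lambda(v)$, and extend linearly. The resulting map never vanishes, so after normalizing we obtain
$$\lambda:\Gamma\to S^g\qquad\text{with}\qquad\lambda\circ\tau=-\lambda .$$

If $\Gamma$ were $g$-connected, we could construct, one pair of hemispheres at a time, a map $S^{g+1}\to\Gamma$ carrying the antipodal map to $\tau$. Its composition with $\lambda$ would be an odd map $S^{g+1}\to S^g$, contrary to the Borsuk--Ulam theorem.
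\end{proof}

In particular, for $g\geq3$ the disk complex of every lens space is simply connected. For the same $g$, the disk complexes of the infinitely many lens spaces in (2) are not homotopy equivalent to that of the $3$-sphere, which is $(2g-3)$-connected.

Closing up the chain of solid tori removes its two ends, and gives an exact answer.

\begin{theorem}
\label{thm:bundle}
The disk complex of a Heegaard surface of genus $g\geq3$ of a torus bundle is $(g-3)$-connected. For every $g\geq3$, there is a torus bundle with a genus $g$ Heegaard surface of topological index exactly $g-1$.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{lem:tori}. For the second, put $n=g-1$, and take a sequence $(a_i)_{i\in\mathbb Z}$ of period $n$ with $|a_i|\geq5$. Define $x_i$ and $U_i\subset T\times\mathbb R$ for all $i\in\mathbb Z$ as in Section \ref{sec:splitting}. There is $\phi\in SL_2(\mathbb Z)$ with $x_{i+n}\circ\phi=x_i$ for all $i$. The quotient of $T\times\mathbb R$ by $(z,t)\mapsto(\phi(z),t+n)$ is a torus bundle on which $\tau$ acts. The image $V$ of $\bigcup U_i$ is a cyclic chain of $n$ solid tori glued along disks. So it is a handlebody of genus $g$, with complement $\tau(V)$.

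The curves $c_i^\pm$ now cut $\Sigma$ into $n$ four-holed spheres $Y_j$, with $j\in\mathbb Z/n$. Lemma \ref{lem:intersection} still holds, although the curves $\partial D_j$ no longer separate. Indeed, changing one straight meridian by opposite twists about $c_i^+$ and $c_i^-$ changes its intersection numbers with the other on the two walls by opposite amounts. The proofs of Lemmas \ref{lem:color} and \ref{lem:conflict} apply unchanged, with colors in $\mathbb Z/n$.

As before we obtain a map $\lambda:\Gamma\to S^{n-1}$ with $\lambda\circ\tau=-\lambda$. So $\Gamma$ is not $(g-2)$-connected, and the index is $g-1$.
\end{proof}

\end{document}
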